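\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\INT}{\mathcal{I}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\dom}{\trianglelefteq}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}

\title{Missing weights and integral torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Touz\'e bounded the integral torsion of a strict polynomial functor of weight
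$s$ and of degree less than $s$. We show that the vanishing of any single weight
space bounds the torsion of all the weight spaces above it in the dominance
order. The bound divides $s!$, and its $p$-adic valuation is logarithmic in $s$
when the missing weight has a bounded number of parts. We also determine all the
possible annihilators of cross effects, which contains Touz\'e's theorem, and we
extend the logarithmic bound to split reductive groups.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the way in which the weights of an integral representation
constrain its torsion.

A basic example is a representation $M$ of the group scheme $SL_{n,\Z}$ whose
weights lie in the root lattice. If the zero weight space of $M$ vanishes, then
$M\otimes\Q=0$. So $M$ is a torsion group, which need not be zero, and one would
like to know its exponent.

Touz\'e \cite{Touze} answered a question of this kind for strict polynomial
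functors, building on an argument of Dold and Puppe \cite{DP}. Let $R$ be a
commutative ring, let $s\ge1$, and let $\PP_{s,R}$ be the category of homogeneous
strict polynomial functors of weight $s$ over $R$ \cite{FS}. We write $\deg F$
for the degree of $F$ in the sense of Eilenberg and Mac Lane. For a prime $p$,
let $\Sigma_p(s)$ be the sum of the $p$-adic digits of $s$, and let $\INT(p,s)$
be the set of integers $d\equiv s \pmod{p-1}$ with $\Sigma_p(s)\le d\le s$. A
functor is $p$-primary if its values are $p$-primary torsion groups.

\begin{theorem}[{\cite[Theorem 1.2]{Touze}}]\label{thm-touze}
Let $F\in\PP_{s,R}$ be nonzero and $p$-primary, of degree $d$. Then
$d\in\INT(p,s)$. If $d<s$, then $p^rF=0$ for
$r=\big\lceil\frac{d+1-\Sigma_p(s)}{p-1}\big\rceil$.
\end{theorem}

This bound cannot be lowered in terms of $s$ and $d$ alone (see corollary
\ref{cor-exp}). What restricts its use is the hypothesis. A functor $F$ has a
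weight space $F_\lambda$ for each partition $\lambda$ of $s$, and $\deg F<s$
means that the particular weight space $F_{(1,\dots,1)}$ vanishes. In the example
above, this covers only $M=F(\Z^n)$ with $s=n$. Other missing weights are
understood over fields: the theorems of Suprunenko \cite{Suprunenko} and Premet
\cite{Premet}, together with Steinberg's tensor product theorem, give the weights
of the simple modules. This tells which primes can occur in the torsion, but not
with which exponents. We know of no earlier bound for these exponents beyond the
transfer argument of \cite{Touze}, which compares a partition with its
refinements.

We strengthen theorem \ref{thm-touze} in three ways.
\begin{enumerate}
\item We allow an arbitrary weight to be missing (theorem \ref{thm-main}).
\item We find all the relations between the annihilators of the cross effects of
a functor, whatever its degree (theorem \ref{thm-ann}).
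\item We replace $GL_n$ by any split reductive group (theorem \ref{thm-red}).
\end{enumerate}

We begin with the first point. We write $\lambda\dom\mu$ if
$\lambda_1+\dots+\lambda_i\le\mu_1+\dots+\mu_i$ for all $i$. We say that
$\lambda$ \emph{refines} $\mu$ if it is obtained by splitting parts of $\mu$; this
is much more restrictive. We put $\lambda!=\prod\lambda_i!$. Let
$N(\lambda,\mu)\ge0$ generate the ideal of the integers $N$ such that
$$F_\lambda=0\ \Longrightarrow\ N F_\mu=0
\qquad\text{for all $R$ and all $F\in\PP_{s,R}$.}$$
Applying this to the subfunctors $rF$, for $r\in R$, we get for \emph{every} $F$
\begin{equation}\label{eq-ann}
N(\lambda,\mu)\cdot\Ann_R F_\lambda\subset\Ann_R F_\mu\;.
\end{equation}
Given a prime $p$, we write $v_p$ for the $p$-adic valuation. The letter $q$
always stands for one of $p,p^2,p^3,\dots$, and $\varphi(q)=q-q/p$. If $\lambda$
has $n$ parts, let $t_q$ be the number of parts greater than $\varphi(q)$, let
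$s_q$ be the sum of the other parts, and put
$$c_q(\lambda)=\min\big\{\,n-1\,,\ t_q+\fl{s_q/q}\,\big\}\;.$$

\begin{theorem}\label{thm-main}
Let $\lambda,\mu$ be partitions of $s$, and let $n$ be the number of parts of
$\lambda$. Then $N(\lambda,\mu)\neq0$ if and only if $\lambda\dom\mu$. In that
case the following holds.
\begin{enumerate}
\item $N(\lambda,\mu)$ divides $s!$.
\item For every prime $p$,
$$|v_p(\mu!)-v_p(\lambda!)|\ \le\ v_p\big(N(\lambda,\mu)\big)\ \le\
\sum_{q\le\mu_1}c_q(\lambda)\ \le\ (n-1)\fl{\log_p\mu_1}\;.$$
\item The first inequality of \textup{(2)} is an equality if $\lambda$ refines
$\mu$, or if $p>\lambda_1$.
\end{enumerate}
\end{theorem}

Thus the bound $s!$, which theorem \ref{thm-touze} gives when $(1,\dots,1)$ is
missing, holds above any missing weight. For a fixed $n$, the valuation
$v_p(s!)\sim s/(p-1)$ is replaced by $(n-1)\log_ps$. The bounds $s!$ and
$(n-1)\fl{\log_p\mu_1}$ are both attained. Moreover, for every $\lambda$, the sum
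of the $c_q(\lambda)$ is the best bound independent of $\mu$, up to a factor $8$
and an error term $O(\log_ps)$ (proposition \ref{prop-opt}). We do not determine
$N(\lambda,\mu)$ exactly for all pairs.

For cross effects we have a complete answer. The $d$-th cross effect $\Cr_dF$ is
a direct sum of homogeneous pieces $\Cr_\lambda F$, where $\lambda$ has $d$ parts.

\begin{theorem}\label{thm-ann}
Let $(\ia_\lambda)$ be a family of ideals of $R$ indexed by the partitions of
$s$. There exists $F\in\PP_{s,R}$ with $\Ann_R\Cr_\lambda F=\ia_\lambda$ for all
$\lambda$ if and only if
\begin{equation}\label{eq-adm}
\frac{\lambda!}{\kappa!}\,\ia_\kappa\subset\ia_\lambda\subset\ia_\kappa
\qquad\text{whenever $\kappa$ refines $\lambda$.}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor-exp}
Let $F\in\PP_{s,R}$ be $p$-primary, and let
$\varepsilon_d\in\mathbb N\cup\{\infty\}$ be the least $r$ such that
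$p^r\Cr_dF=0$. Then for $1\le d<s$,
$$\varepsilon_d=\varepsilon_{d+1}\ \text{ if }d\notin\INT(p,s)\,,\qquad
\varepsilon_{d+1}\le\varepsilon_d\le\varepsilon_{d+1}+1\ \text{ if }
d\in\INT(p,s)\,.$$
Every sequence $(\varepsilon_1,\dots,\varepsilon_s)$ of nonnegative integers
satisfying these conditions occurs for $R=\Z$.
\end{corollary}

Theorem \ref{thm-touze} follows. Indeed, $d=\deg F$ is the last index with
$\varepsilon_d\ne0$, so it lies in $\INT(p,s)$. If $d<s$, then $\varepsilon_1$ is
at most the number of elements of $\INT(p,s)\cap[1,d]$, which is the integer $r$
of that theorem.

Finally we turn to reductive groups. Let $L(m)=\lcm(1,2,\dots,m)$, so that
$v_p(L(m))=\fl{\log_pm}$. For weights, $\lambda\le\mu$ means that $\mu-\lambda$
is a sum of positive roots.

\begin{theorem}\label{thm-red}
Let $G$ be a split reductive group over $R$, of semisimple rank $\ell$. Let $M$
be a rational $G$-module, and let $m\ge1$ satisfy
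$\langle\nu,\alpha^\vee\rangle\le m$ for all weights $\nu$ of $M$ and all roots
$\alpha$. If $\lambda$ is dominant and $\lambda\le\mu$, then
$$L(m)^\ell\cdot\Ann_RM_\lambda\subset\Ann_RM_\mu\;.$$
In particular, if no minimal dominant weight occurs in $M$, then $L(m)^\ell M=0$.
\end{theorem}

For $G$ simple, the minimal dominant weights are zero and the minuscule weights.
So our opening example is killed by $L(m)^{n-1}$. The exponent $n-1$ is optimal
there; we do not know whether $\ell$ is optimal in the other types.

The proofs occupy section \ref{sec-3}. They rest on a right inverse, with
controlled denominators, for the divided powers of a root vector. To prove
theorem \ref{thm-main}, we apply this inverse to a few well chosen factors of a
tensor product at a time, and we count how often each power of $p$ can enter a
denominator. In section \ref{sec-4} we give applications to
\begin{enumerate}
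\item the cohomology of algebraic groups,
\item the integral syzygies of Veronese embeddings.
\end{enumerate}

\section{Background}\label{sec-2}

We fix notation and recall some standard facts. Details can be found in
\cite{FS,Krause,Touze} for functors and in \cite{Jantzen} for groups.

\subsection{Weight spaces and cross effects}
Let $F\in\PP_{s,R}$. The multifunctor $F(M_1\oplus\dots\oplus M_n)$ is a direct
sum indexed by the $n$-tuples $\lambda$ of nonnegative integers with sum $s$. The
summand $\Cr_\lambda F(M_1,\dots,M_n)$ is homogeneous of weight $\lambda_i$ in
$M_i$. The cross effect $\Cr_nF$ is the sum of the summands with all
$\lambda_i>0$, and $\Cr_1F=F$. The \emph{weight space} $F_\lambda$ is
$\Cr_\lambda F(R,\dots,R)$. It is the weight space of $F(R^n)$ for the diagonal
torus of $GL_n$, and it is exact in $F$. Up to isomorphism, it is unchanged if we
permute the entries of $\lambda$ or delete its zeros.

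The module $\Cr_\lambda F(R^{m_1},\dots,R^{m_n})$ is a direct sum of weight
spaces $F_\kappa$ with $\kappa$ refining $\lambda$, and all of them occur when
the $m_i$ are large. Hence
\begin{equation}\label{eq-cap}
\Ann_R\Cr_\lambda F=\bigcap_{\kappa\text{ refines }\lambda}\Ann_RF_\kappa\;.
\end{equation}

Let $e_1,\dots,e_n$ be the basis of $R^n$. We write $x^{[a]}$ for divided powers,
and $\Gamma^\lambda=\Gamma^{\lambda_1}\otimes\dots\otimes\Gamma^{\lambda_n}$. The
Yoneda lemma gives an isomorphism
\begin{equation}\label{eq-yoneda}
\Hom_{\PP_{s,R}}(\Gamma^\lambda,F)\simeq F_\lambda\;,\qquad
f\mapsto f\big(e_1^{[\lambda_1]}\otimes\dots\otimes e_n^{[\lambda_n]}\big)\;.
\end{equation}
The next lemma is the transfer argument of \cite[Section 3.3]{Touze}.

\begin{lemma}\label{lm-transfer}
If $\kappa$ refines $\lambda$, then
$\frac{\lambda!}{\kappa!}\Ann_RF_\kappa\subset\Ann_RF_\lambda$ and
$\frac{\lambda!}{\kappa!}\Ann_R\Cr_\kappa F\subset\Ann_R\Cr_\lambda F$.
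\end{lemma}
\begin{proof}
The composite $\Gamma^\lambda\to\Gamma^\kappa\to\Gamma^\lambda$ of
comultiplication and multiplication is the scalar $\lambda!/\kappa!$. With
\eqref{eq-yoneda}, this gives the first inclusion. For the second one, we may
assume that $\kappa$ is obtained by splitting $\lambda_1$ as $k+l$. Consider the
functor $H(N)=\Cr_\lambda F(M_1\otimes N,M_2,\dots,M_n)$, of weight $\lambda_1$.
We have $H_{(\lambda_1)}=\Cr_\lambda F(M_1,\dots,M_n)$ and
$H_{(k,l)}=\Cr_\kappa F(M_1,M_1,M_2,\dots,M_n)$, and we apply the first inclusion
to $H$.
\end{proof}

We use Legendre's formula
$v_p(a!)=\sum_q\fl{a/q}=(a-\Sigma_p(a))/(p-1)$ and two of its consequences.
First, $v_p\binom ak\le\fl{\log_pa}$ for $0\le k\le a$ and $a\ge1$. Second, let
$a=\kappa_1+\dots+\kappa_r$ be the \emph{$p$-adic splitting} of $a$, that is, its
expression as a sum of $\Sigma_p(a)$ powers of $p$. Then the product
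$x^{[\kappa_1]}\cdots x^{[\kappa_r]}$ is $x^{[a]}$ times an integer prime to $p$.

\subsection{Root operators}
Let $G$ be a split reductive group over $R$ and let $\alpha$ be a root. The
divided powers $X^{(k)}$ and $Y^{(k)}$ of the root vectors for $\alpha$ and
$-\alpha$ act on every rational $G$-module, and they shift weights by $k\alpha$
and $-k\alpha$. They satisfy $X^{(i)}X^{(j)}=\binom{i+j}{j}X^{(i+j)}$. If $x$ has
weight $\nu$, then Kostant's formula \cite[26.2]{Humphreys} reads
\begin{equation}\label{eq-kostant}
X^{(k)}Y^{(l)}x=\sum_{t=0}^{\min(k,l)}
\binom{\langle\nu,\alpha^\vee\rangle+k-l}{t}\,Y^{(l-t)}X^{(k-t)}x\;.
\end{equation}
On tensor products, $X^{(k)}(x\otimes y)=\sum_iX^{(i)}x\otimes X^{(k-i)}y$. For
$G=GL_n$ and $\alpha=\epsilon_u-\epsilon_w$, the operator $X^{(k)}$ is the
coefficient of $z^k$ in the action of the transvection $e_w\mapsto e_w+ze_u$. It
commutes with morphisms of strict polynomial functors.

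\section{Weights, dominance and integral torsion}\label{sec-3}

\subsection{The annihilators of cross effects}
We first prove theorem \ref{thm-ann}, its corollary, and the lower bound in
theorem \ref{thm-main}. All our examples are subquotients of $\Gamma^s$, whose
weight spaces are free of rank one. The following construction is an integral
counterpart of Doty's description of the submodules of symmetric powers by carry
patterns \cite{Doty}.

\begin{lemma}\label{lm-sub}
If $(\ia_\lambda)$ satisfies \eqref{eq-adm}, then there is a subfunctor
$U(\ia)\subset\Gamma^s$ with $U(\ia)_\lambda=\ia_\lambda\cdot(\Gamma^s)_\lambda$
for all $\lambda$.
\end{lemma}
\begin{proof}
Evaluation on $R^s$ is an equivalence from $\PP_{s,R}$ to the modules over the
Schur algebra $S_R(s,s)$ \cite{FS,Krause}. For an $s$-tuple $\lambda$, put
$e^{[\lambda]}=\prod e_i^{[\lambda_i]}$, and let $\ia_\lambda$ be the ideal of the
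corresponding partition. We must check that $\bigoplus\ia_\lambda e^{[\lambda]}$
is a submodule of $\Gamma^s(R^s)$.

The Schur algebra has a basis $(\xi_A)$ indexed by the $s\times s$ matrices $A$ of
nonnegative integers with sum $s$, where $\xi_A$ acts as the coefficient of
$\prod g_{ij}^{A_{ij}}$ in the action of a generic matrix $(g_{ij})$. Let
$\lambda$ and $\mu$ be the column sums and the row sums of $A$, and let $\kappa$
be the partition formed by its nonzero entries. Then $\xi_A$ sends
$e^{[\lambda]}$ to $\frac{\mu!}{\kappa!}e^{[\mu]}$ and kills the other basis
vectors. Since $\kappa$ refines both $\lambda$ and $\mu$, we have
$\frac{\mu!}{\kappa!}\ia_\lambda\subset\frac{\mu!}{\kappa!}\ia_\kappa\subset\ia_\mu$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-ann}]
Condition \eqref{eq-adm} is necessary by \eqref{eq-cap} and lemma
\ref{lm-transfer}. If it holds, then $F=\Gamma^s/U(\ia)$ has weight spaces
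$R/\ia_\lambda$, and \eqref{eq-cap} gives $\Ann_R\Cr_\lambda F=\ia_\lambda$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor-exp}]
Put $\Sigma_p(\lambda)=\sum_i\Sigma_p(\lambda_i)=s-(p-1)v_p(\lambda!)$. This
integer lies in $\INT(p,s)$. It is at least the number of parts of $\lambda$,
with equality if and only if all the parts are powers of $p$.

Every partition with $d+1$ parts refines one with $d$ parts, so
$\varepsilon_{d+1}\le\varepsilon_d$. Now let $\lambda$ have $d<s$ parts. If some
part is not a power of $p$, we split off a term of its $p$-adic splitting. This
gives a refinement $\kappa$ with $d+1$ parts and $v_p(\lambda!/\kappa!)=0$.
Otherwise $d\in\INT(p,s)$ and some part is $p^i$ with $i\ge1$. Splitting off
$p^{i-1}$ gives $v_p(\lambda!/\kappa!)=1$. The stated conditions now follow from
\eqref{eq-adm}.

Conversely, given the sequence, let $\ia_\lambda\subset\Z$ be generated by
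$p^{\varepsilon_{\Sigma_p(\lambda)}}$. If $\kappa$ refines $\lambda$, the interval
$[\Sigma_p(\lambda),\Sigma_p(\kappa))$ contains exactly $v_p(\lambda!/\kappa!)$
elements of $\INT(p,s)$, so \eqref{eq-adm} holds. Each $d\in\INT(p,s)$ is the
number of parts of a partition of $s$ into powers of $p$
\cite[Section 3.2]{Touze}. So $\Gamma^s/U(\ia)$ has the prescribed
$\varepsilon_d$ for $d\in\INT(p,s)$, and these determine the others.
\end{proof}

\begin{example}
Let $s=p^r$ with $r\ge1$, and assume that no weight of $F$ has a part equal to
$1$. Then $\Cr_{(s-1,1)}F=0$, so $p^rF=0$ by \eqref{eq-adm}. Such a functor can
have degree $p^{r-1}$, in which case theorem \ref{thm-touze} gives the exponent
$1+(p^{r-1}-1)/(p-1)$ instead of $r$.
\end{example}

\begin{lemma}\label{lm-lower}
For every partition $\lambda$ of $s$ there is a functor $F\in\PP_{s,\Z}$ such
that $F_\mu$ is cyclic of order $\lcm(\lambda!,\mu!)/\gcd(\lambda!,\mu!)$ for all
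$\mu$. In particular, $N(\lambda,\mu)$ is a multiple of this integer.
\end{lemma}
\begin{proof}
The families $\ia_\mu=\gcd(\lambda!,\mu!)\Z$ and
$\mathfrak b_\mu=\lcm(\lambda!,\mu!)\Z$ satisfy \eqref{eq-adm}. We take
$F=U(\ia)/U(\mathfrak b)$, and we note that $F_\lambda=0$.
\end{proof}

\subsection{Moving along one root}
The next lemma compares two weights on the same root string. On a tensor power of
the natural representation of $GL_2$, the operator $X^{(k)}$ is an inclusion
matrix of subsets. For those matrices an explicit right inverse is known
\cite{Bapat}, and Wilson computed the cokernel \cite{Wilson}; see \cite{FM} for a
related computation on exterior algebras. We need the formula for arbitrary
modules, together with its denominators.

\begin{lemma}\label{lm-root}
Let $M$ be a rational $G$-module, let $\alpha$ be a root, and let $x\in M_\nu$.
Put $d=\langle\nu,\alpha^\vee\rangle$. Assume that $1\le k\le d$ and that
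$X^{(j)}x=0$ for $j>b$, where $b\ge0$. Then $Dx\in X^{(k)}M_{\nu-k\alpha}$, where
$$D=\lcm\left\{\binom{d}{k},\binom{d+1}{k},\dots,\binom{d+b}{k}\right\}.$$
\end{lemma}
\begin{proof}
For $0\le j\le b$, put
$$\gamma_j=(-1)^jk\,\frac{(k+j-1)!\,(d-k)!}{(d+j)!}
=k\int_0^1(-z)^jz^{k-1}(1-z)^{d-k}\,dz\;.$$
Expanding $(-z)^j=((1-z)-1)^j$ gives
$\gamma_j=\sum_{i=0}^j(-1)^{j-i}\binom ji\binom{d+i}{k}^{-1}$. So $D\gamma_j$ is
an integer, and we can define
$$y=\sum_{j=0}^b(D\gamma_j)\,Y^{(k+j)}X^{(j)}x\ \in M_{\nu-k\alpha}\;.$$
By \eqref{eq-kostant},
$$X^{(k)}Y^{(k+j)}X^{(j)}x
=\sum_{l=j}^{k+j}\binom{d+j}{k+j-l}\binom lj\,Y^{(l)}X^{(l)}x\;.$$
The terms with $l>b$ vanish. For $l\le b$, the coefficient of $Y^{(l)}X^{(l)}x$
in $X^{(k)}y$ is $D\sum_{j=0}^l\gamma_j\binom{d+j}{k+j-l}\binom lj$, where a
binomial with negative lower entry is zero. For $l=0$ this equals $D$. For
$l\ge1$ it equals
$$D\,\frac{k\,(d-k)!}{(d-k+l)!}\ \sum_{j=0}^l(-1)^j\binom lj
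\prod_{i=1}^{l-1}(k+j-i)\;.$$
The sum is an $l$-th finite difference of a polynomial in $j$ of degree $l-1$, so
it is zero. Hence $X^{(k)}y=Dx$.
\end{proof}

\begin{remark}
The integer $D$ is optimal. Indeed, in $\Gamma^{d+2i}(\Z^2)$ the image of
$X^{(k)}$ meets the line spanned by $x=e_1^{[d+i]}e_2^{[i]}$ in
$\binom{d+i}{k}\Z x$.
\end{remark}

\subsection{The torsion above a missing weight}
We now prove theorem \ref{thm-main}. Throughout this section we fix a prime $p$
and partitions $\lambda\dom\mu$ of $s$. We let $n$ be the number of parts of
$\lambda$, so $\mu$ has at most $n$ parts. We also fix $F\in\PP_{s,R}$ with
$F_\lambda=0$, and we assume that the values of $F$ are $\Z_{(p)}$-modules.

\begin{definition}
A \emph{configuration} $C$ is a finite list of \emph{blocks} $\beta$. Each block
has a \emph{size} $|\beta|\in\{1,p,p^2,\dots\}$ and a \emph{colour}
$\chi(\beta)\in\{1,\dots,n\}$, and the sizes add up to $s$. The \emph{load} of a
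colour is the total size of its blocks. We put
$$\Gamma^C=\bigotimes_\beta\Gamma^{|\beta|}\;,\qquad
x_C=\bigotimes_\beta e_{\chi(\beta)}^{[|\beta|]}\ \in\Gamma^C(R^n)\;.$$
We let $h(C)\in\mathbb N\cup\{\infty\}$ be the least $r$ such that
$p^rf(x_C)=0$ for all morphisms $f:\Gamma^C\to F$.
\end{definition}

The weight of $x_C$ is the list of the loads. So $h(C)=0$ if the loads are the
parts of $\lambda$ in some order. Let $C_0$ be the configuration in which the
blocks of colour $j$ form the $p$-adic splitting of $\mu_j$. The multiplication
$\Gamma^{C_0}\to\Gamma^\mu$ sends $x_{C_0}$ to $\bigotimes e_j^{[\mu_j]}$ times an
integer prime to $p$. So \eqref{eq-yoneda} shows that $p^rF_\mu=0$ for every
integer $r\ge h(C_0)$.

\begin{definition}
Let $u,w$ be colours of $C$ with loads $a,b$, and let $b<c\le a$. The
\emph{move} $(u,w,c)$ is defined as follows. List the blocks of colour $u$ by
decreasing size, and let $B$ be the shortest initial segment whose total size
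$a'$ is at least $c$. We call $a'$ the \emph{width} of the move. An
\emph{outcome} of the move is a configuration obtained by cutting the blocks of
$B$ and the blocks of colour $w$ into one or more blocks each, and colouring the
pieces with $u$ or $w$, so that the load of $w$ becomes $c$.
\end{definition}

\begin{lemma}\label{lm-move}
For a move of width $a'$, we have $h(C)\le\fl{\log_pa'}+\max h(C')$, where $C'$
runs over the outcomes.
\end{lemma}
\begin{proof}
After reordering the factors, write $x_C=x'\otimes x''$, where $x'$ collects the
blocks of $B$ and those of colour $w$. We use the root $\epsilon_u-\epsilon_w$ of
$GL_n$. The vector $x'$ has weight $a'\epsilon_u+b\epsilon_w$, and $X^{(j)}x'=0$
for $j>b$. Lemma \ref{lm-root}, with $d=a'-b$ and $k=c-b$, gives $Dx'=X^{(k)}y$.
Here $v_p(D)\le\fl{\log_pa'}$, and $y$ has weight
$(a'+b-c)\epsilon_u+c\epsilon_w$. Since $x''$ does not involve $e_w$, we have
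$X^{(j)}x''=0$ for $j>0$. Therefore
$$Dx_C=X^{(k)}(y\otimes x'')\;.$$
The vector $y$ is a linear combination of tensors
$z=\bigotimes_\beta e_u^{[|\beta|-j_\beta]}e_w^{[j_\beta]}$ with
$\sum j_\beta=c$. For such a tensor, the $p$-adic splittings of the integers
$|\beta|-j_\beta$ and $j_\beta$ define an outcome $C'$. The multiplication
$\Gamma^{C'}\to\Gamma^C$ sends $x_{C'}$ to $z\otimes x''$ times an integer prime
to $p$. So if $r=\max h(C')$ is finite, then $p^r$ kills $f(y\otimes x'')$ for
every $f:\Gamma^C\to F$. As $f$ commutes with $X^{(k)}$, we get
$p^rDf(x_C)=0$.
\end{proof}

We pass from $\mu$ to $\lambda$ in $n-1$ steps, by the classical transfers of
\cite{HLP}. We start from $C_0$, with all colours \emph{active}, and step $j$
\emph{retires} one colour, with load $\lambda_j$. We maintain the following
property.
\begin{itemize}
\item[$(*)$] Before step $j$, the loads $\nu_1\ge\dots\ge\nu_{n-j+1}\ge0$ of the
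active colours satisfy $(\lambda_j,\dots,\lambda_n)\dom\nu$ and $\nu_1\le\mu_1$.
\end{itemize}
Put $c=\lambda_j$. By $(*)$ we have $\nu_1\ge c\ge\lambda_n\ge\nu_{n-j+1}$. If
$\nu_i=c$ for some $i$, step $j$ simply retires that colour. Otherwise
$\nu_i>c>\nu_{i+1}$ for some $i$. Let $u$ and $w$ be the corresponding colours.
Then step $j$ performs the move $(u,w,c)$, passes to one of its outcomes, and
retires $w$. The new load $\nu_i+\nu_{i+1}-c$ of $u$ lies between $\nu_{i+1}$ and
$\nu_i$.

In both cases $(*)$ is preserved. Indeed, for $m<i$ the $m$ largest remaining
loads are all at least $c$. For $m\ge i$ their sum is
$\nu_1+\dots+\nu_{m+1}-c\ge\lambda_{j+1}+\dots+\lambda_{j+m}$.

A \emph{run} is such a sequence of $n-1$ steps, with a choice of outcome for each
move. At the end of a run the loads are the parts of $\lambda$. We say that a
step is \emph{charged to $q$} if it is a move of width at least $q$, and we let
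$m_q$ be the number of steps of the run which are charged to $q$. A move of width
$a'$ is charged to exactly $\fl{\log_pa'}$ values of $q$. So lemma \ref{lm-move}
and descending induction on the steps give
\begin{equation}\label{eq-runs}
h(C_0)\le\max_{\text{runs}}\ \sum_qm_q\;.
\end{equation}

\begin{lemma}\label{lm-count}
For every run and every $q$, the following holds.
\begin{enumerate}
\item[(i)] $m_q\le c_q(\lambda)$, and $m_q=0$ if $q>\mu_1$.
\item[(ii)] If $t_q=0$, then $m_q\le\sum_j\fl{\mu_j/q}$.
\item[(iii)] If $t=t_q\ge1$ and $\lambda_t<q$, then
$m_q\le t-1+\fl{(\lambda_t+s_q)/q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $n-1$ steps, and by $(*)$ all widths are at most $\mu_1$. So
$m_q\le n-1$, and $m_q=0$ for $q>\mu_1$. Let $\pi$ be the sum of the integers
$\fl{|\beta|/q}$ over the blocks of active colour. It never increases during the
run, and it is at most the total active load divided by $q$.

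Consider a step which is charged to $q$ and has $c<q$. There are two cases.

{\bf First case:} $B$ contains a block of size at least $q$. Then $B$ consists of
this block alone, and its size is a multiple of $q$. As the load of $w$
increases, some piece of this block gets the colour $w$, which is then retired.
So $\pi$ decreases strictly.

{\bf Second case:} all the blocks of $B$ have size at most $q/p$. Let $P$ be the
smallest of these sizes. Then $P$ divides $a'$ and $a'-P<c$, so $a'$ is the least
multiple of $P$ which is at least $c$. Since $P$ divides $\varphi(q)$ and
$a'\ge q>\varphi(q)$, we must have $c>\varphi(q)$.

The steps $j>t_q$ have $c\le\varphi(q)$, so each of them which is charged to $q$
decreases $\pi$. Before these steps the total active load is $s_q$. Hence
$m_q\le t_q+\fl{s_q/q}$, which proves (i). Statement (ii) holds because
$\pi=\sum_j\fl{\mu_j/q}$ for $C_0$.

For (iii) we may assume $t\le n-1$. Before step $t$ the total active load is
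$s'=\lambda_t+s_q$, so $\pi\le\fl{s'/q}$. If step $t$ is charged to $q$, then
$\pi\le\fl{s'/q}-1$ after it. In the first case this holds because $\pi$
decreases. In the second case it holds because the blocks of $B$ have total size
at least $q$ and contribute nothing to $\pi$. So at most $\fl{s'/q}$ of the steps
$j\ge t$ are charged to $q$.
\end{proof}

A single $m_q$ is not bounded by $\fl{s/q}$ in this way, because of the parts
lying between $\varphi(q)$ and $q$. The next lemma shows that the excess is
recovered at $q=p$.

\begin{lemma}\label{lm-fact}
For every run, $\sum_qm_q\le v_p(s!)$.
\end{lemma}
\begin{proof}
Let $r_q$ be the number of parts of $\lambda$ with $\varphi(q)<\lambda_j<q$, and
let $r=\sum_qr_q$. These intervals are disjoint, and $r_p=0$. We claim that
\begin{equation}\label{eq-excess}
m_q\le\fl{s/q}+\fl{r_q/2}\;.
\end{equation}
If $r_q=0$, then $s\ge t_qq+s_q$, and the claim follows from lemma
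\ref{lm-count}(i). If $r_q>0$, put $t=t_q$, so that $\lambda_t<q$. Among
$\lambda_1,\dots,\lambda_{t-1}$, exactly $r_q-1$ parts are less than $q$, and
these exceed $q/2$. Hence $s\ge(t-1)q-(r_q-1)q/2+\lambda_t+s_q$. Lemma
\ref{lm-count}(iii) gives $m_q\le\fl{s/q+(r_q-1)/2}$, which implies
\eqref{eq-excess}.

Each of the $r$ parts considered above is at least
$\varphi(p^2)+1=p^2-p+1\ge3p/2$. So $s\ge t_pp+s_p+rp/2$, and lemma
\ref{lm-count}(i) gives $m_p\le\fl{s/p}-\fl{r/2}$. We add this inequality to
\eqref{eq-excess} for all $q\ge p^2$, and we use
$\sum_q\fl{r_q/2}\le\fl{r/2}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
If $\lambda\dom\mu$ fails, the Schur functor $S_\mu$ over $\Q$ has the weight
$\mu$ and not the weight $\lambda$, so $N(\lambda,\mu)=0$.

Assume $\lambda\dom\mu$, and let $F\in\PP_{s,R}$ satisfy $F_\lambda=0$. For each
prime $p$, let $k_p$ be the right-hand side of \eqref{eq-runs}. It does not
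depend on $F$, and it is zero for $p>s$. The discussion above, applied to
$F\otimes\Z_{(p)}$, shows that $p^{k_p}$ kills $F_\mu\otimes\Z_{(p)}$. So
$\prod_pp^{k_p}$ kills $F_\mu$, and $N(\lambda,\mu)$ divides this product.

Now (1) follows from lemma \ref{lm-fact}, and (2) follows from lemmas
\ref{lm-lower} and \ref{lm-count}(i). If $\lambda$ refines $\mu$, then
$N(\lambda,\mu)$ divides $\mu!/\lambda!$ by lemma \ref{lm-transfer}. If
$p>\lambda_1$, then $v_p(\lambda!)=0$ and $t_q=0$ for all $q$, so
$k_p\le v_p(\mu!)$ by lemma \ref{lm-count}(ii). This proves (3).
\end{proof}

\subsection{Optimality of the bounds}

\begin{proposition}\label{prop-opt}
\begin{enumerate}
\item $N((1,\dots,1),(s))=s!$.
\item Let $2\le n\le p$, and consider the partitions $\lambda=(q,\dots,q)$ and
$\mu=(q+n-1,q-1,\dots,q-1)$ with $n$ parts. Then all the inequalities of theorem
\ref{thm-main}\textup{(2)} are equalities.
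\item For every partition $\lambda$ of $s$ and every prime $p$, there is a
partition $\mu$ with $\lambda\dom\mu$ and
$$v_p\big(N(\lambda,\mu)\big)\ \ge\ \frac18\sum_{q\le s}c_q(\lambda)-\log_ps\;.$$
\end{enumerate}
\end{proposition}
\begin{proof}
Statement (1) is a case of theorem \ref{thm-main}(3). In (2), we have
$\lambda!/\mu!=q^{n-1}/\big((q+1)\cdots(q+n-1)\big)$. Its valuation is
$(n-1)\log_pq$, and $\log_pq=\fl{\log_p\mu_1}$.

We prove (3). For $j\ge2$, write $\lambda_j+1=xp^i+y$ with $1\le x<p$ and
$0\le y<p^i$, and put $\nu_j=xp^i-1$. Then $\lambda_j/2\le\nu_j\le\lambda_j$.
With $\nu_1=s-\sum_{j\ge2}\nu_j$, we get a partition $\nu$ with $\lambda\dom\nu$.
For $j\ge2$, the remainder of $\nu_j$ modulo $q$ is $q-1$ if $q\le p^i$, and
$\nu_j$ otherwise. So it is at least $\frac12\min(\lambda_j,q)$.

Put $\sigma_q=\frac1q\sum_{j\ge2}\min(\lambda_j,q)$. Each part of $\lambda$
contributes to $t_q+s_q/q$ at most $1$, and at most $2\min(\lambda_j,q)/q$. So
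$c_q(\lambda)\le1+2\sigma_q$. By Legendre's formula,
$$v_p(s!)-v_p(\nu!)=\sum_{q\le s}\Big\lfloor\frac1q\sum_j(\nu_j\bmod q)\Big\rfloor
\ge\sum_{q\le s}\Big(\frac{\sigma_q}2-1\Big)
\ge\frac14\sum_{q\le s}c_q(\lambda)-\frac54\log_ps\;.$$
By the lower bound of theorem \ref{thm-main}(2) and the triangle inequality, the
left-hand side is at most $v_p(N(\lambda,(s)))+v_p(N(\lambda,\nu))$. So one of
$\mu=(s)$ and $\mu=\nu$ has the required property.
\end{proof}

\subsection{Reductive groups}
To deduce theorem \ref{thm-red} from lemma \ref{lm-root}, we need to join
$\lambda$ to $\mu$ by at most $\ell$ root strings. The following lemma is a weak
form of the canonical decomposition of dimension vectors \cite{Kac} and of the
cluster expansion \cite{FZ}. We give a direct proof. We fix an inner product
invariant under the Weyl group.

\begin{lemma}\label{lm-chain}
Let $\delta$ be a combination of simple roots with nonnegative integer
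coefficients, $h$ of which are nonzero. Then
$\delta=k_1\beta_1+\dots+k_r\beta_r$, where $r\le h$, the $k_i$ are positive
integers, and the $\beta_i$ are positive roots with $(\beta_i,\beta_j)\ge0$ for
all $i,j$.
\end{lemma}
\begin{proof}
We use induction on the height of $\delta$, the case $\delta=0$ being trivial. As
$(\delta,\delta)>0$, some simple root $\alpha$ occurs in $\delta$ and satisfies
$(\delta,\alpha)>0$. The reflection $s_\alpha$ lowers the coefficient of $\alpha$
in $\delta$ and leaves the other coefficients unchanged.

Assume first that the coefficient of $\alpha$ in $s_\alpha\delta$ is nonnegative.
By induction, $s_\alpha\delta=\sum k_i\beta_i$ with at most $h$ terms. No
$\beta_i$ equals $\alpha$, for otherwise $(s_\alpha\delta,\alpha)$ would be
positive. So the roots $s_\alpha\beta_i$ are positive, and
$\delta=\sum k_is_\alpha\beta_i$ is a decomposition as required.

Otherwise $s_\alpha\delta=\delta'-k\alpha$, where $k>0$ and $\delta'$ is obtained
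from $\delta$ by deleting $\alpha$. By induction, $\delta'=\sum k_i\beta_i$ with
at most $h-1$ terms. The $\beta_i$ do not involve $\alpha$. So the roots
$s_\alpha\beta_i$ are positive and
$(s_\alpha\beta_i,\alpha)=-(\beta_i,\alpha)\ge0$. Hence
$\delta=k\alpha+\sum k_is_\alpha\beta_i$ is a decomposition as required.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-red}]
Apply lemma \ref{lm-chain} to $\delta=\mu-\lambda$, and put
$\nu_i=\lambda+k_1\beta_1+\dots+k_i\beta_i$ for $0\le i\le r$. Let $i\ge1$. As
$\lambda$ is dominant, $d=\langle\nu_i,\beta_i^\vee\rangle$ is at least $2k_i$.
If $M_{\nu_i}\ne0$, let $b$ be the largest integer such that $\nu_i+b\beta_i$ is
a weight of $M$. Then $d+2b\le m$, so the integer $D$ of lemma \ref{lm-root}, for
the root $\beta_i$ and $k=k_i$, divides $L(m)$. Thus $L(m)M_{\nu_i}$ is contained
in the image of an $R$-linear map $M_{\nu_{i-1}}\to M_{\nu_i}$. Since $r\le\ell$,
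the first assertion follows. For the second one, every weight is conjugate to a
dominant weight, which lies above a minimal one, and conjugate weights have
isomorphic weight spaces.
\end{proof}

\begin{example}
Let $2\le n<p$, let $\lambda$ and $\mu$ be as in proposition \ref{prop-opt}(2),
and let $F$ be the functor of lemma \ref{lm-lower}. The weights of the
$SL_n$-module $M=F(\Z^n)$ lie in the root lattice, and its zero weight space
vanishes. We can take $m=nq<pq$. Then $M_\mu$ contains an element of order
$q^{n-1}$, which is exactly the $p$-part of $L(m)^{n-1}$.
\end{example}

\section{Applications to the torsion of homology groups}\label{sec-4}

\subsection{Parameterization}
We combine theorem \ref{thm-main} with the method of \cite[Section 4.1]{Touze}.
For $F\in\PP_{s,R}$, we define $F^{\langle\lambda\rangle}\in\PP_{s,R}$ by
$F^{\langle\lambda\rangle}(M)=\Cr_\lambda F(M,\dots,M)$.

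\begin{proposition}\label{prop-param}
Let $\Psi$ be an additive functor from $\PP_{s,R}$ to abelian groups, and let
$\lambda\dom\mu$. If an integer $r$ kills $\Psi(F^{\langle\lambda\rangle})$, then
$rN(\lambda,\mu)$ kills $\Psi(F^{\langle\mu\rangle})$.
\end{proposition}
\begin{proof}
As $\Psi$ is additive, $A\mapsto\Psi(F(A\otimes_\Z-))$ is an object of
$\PP_{s,\Z}$, and its weight spaces are the groups
$\Psi(F^{\langle\lambda\rangle})$. We apply \eqref{eq-ann}.
\end{proof}

\subsection{Cohomology of algebraic groups}
Let $Z$ be one of the symbols $S$, $\Lambda$, $\Gamma$. For $F=Z^s$, the functor
$F^{\langle\lambda\rangle}$ is
$Z^\lambda=Z^{\lambda_1}\otimes\dots\otimes Z^{\lambda_n}$. Taking
$\Psi(F)=H^i(G,F(M))$ in proposition \ref{prop-param}, we obtain the following
result.

\begin{theorem}
Let $G$ be a flat affine group scheme over $R$, and let $M$ be a rational
$G$-module which is finitely generated and projective over $R$. Assume that
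$H^i(G,Z^\lambda(M))=0$ for a partition $\lambda$ of $s$ with $n$ parts. Then
$\gcd\big(s!,L(\mu_1)^{n-1}\big)$ kills $H^i(G,Z^\mu(M))$ whenever
$\lambda\dom\mu$.
\end{theorem}

The bound $s!$ of \cite[Section 4.5]{Touze} comes from the vanishing of
$H^i(G,M^{\otimes s})$, which is the case $\lambda=(1,\dots,1)$.

\subsection{Syzygies of Veronese embeddings}
Fix $d\ge1$. Let $\Delta_\lambda$ be the simplicial complex whose faces are the
sets of monomials of degree $d$ whose product divides
$x_1^{\lambda_1}\cdots x_n^{\lambda_n}$. When $d$ divides $s$, its reduced
homology gives the syzygies of multidegree $\lambda$ of the $d$-th Veronese ring.
For $d=2$ these complexes are the bounded degree graph complexes of \cite{RR},
and Jonsson \cite{Jonsson} used a transfer to compare their torsion with that of
the matching complex $\Delta_{(1,\dots,1)}$. Theorem \ref{thm-main} compares any
two of them which are related by dominance.

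\begin{theorem}
Let $\lambda\dom\mu$. If an integer $r$ kills the torsion subgroup of
$\widetilde H_j(\Delta_\lambda;\Z)$, then $rN(\lambda,\mu)$ kills the torsion
subgroup of $\widetilde H_j(\Delta_\mu;\Z)$.
\end{theorem}
\begin{proof}
The Koszul complex $K_i(A)=\Lambda^i(S^d(A))\otimes S^{s-di}(A)$ is a complex in
$\PP_{s,\Z}$. In the monomial basis, its weight space $K_\lambda$ is the
augmented chain complex of $\Delta_\lambda$, shifted by one. We apply
\eqref{eq-ann} to the torsion subfunctor of $H_{j+1}(K)$.
\end{proof}

In particular, in $n$ variables the most balanced multidegree controls the
torsion in all the multidegrees of total degree $s$, up to a factor
$L(s)^{n-1}$.

\appendix
\section{Schur algebras of small rank}

The appendix of \cite{Touze} translates theorem \ref{thm-touze} for modules over
the Schur algebra $S_R(n,s)$, under the assumption $n\ge s$. Theorem
\ref{thm-main} gives a bound for all $n$. Let $\lambda^0$ be the nonincreasing
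$n$-tuple of nonnegative integers with sum $s$ whose entries differ by at most
one. For $n\ge s$, it corresponds to the partition $(1,\dots,1)$.

\begin{theorem}
Let $n,s\ge1$ and let $M$ be an $S_R(n,s)$-module. If $r\in R$ kills the weight
space $M_{\lambda^0}$, then $r\cdot\gcd\big(s!,L(s)^{n-1}\big)$ kills $M$.
\end{theorem}
\begin{proof}
The functor $F(N)=\Gamma^s(\Hom_R(R^n,N))\otimes_{S_R(n,s)}M$ satisfies
$F(R^n)\simeq M$. Every partition of $s$ with at most $n$ parts dominates
$\lambda^0$. So the result follows from \eqref{eq-ann} and theorem
\ref{thm-main}.
\end{proof}

\end{document}
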